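\documentclass[onecolumn,amsmath,amssymb,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{mathrsfs}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hor}{\mathscr{H}}

\begin{document}
\title{Uniqueness of rotating charged BTZ-type black holes in Eddington-inspired Born-Infeld gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stationary, rotating, charged black holes of Eddington-inspired Born-Infeld gravity in $2+1$ dimensions with a negative cosmological constant. They form an explicit three-parameter family. Neither axial symmetry nor analyticity is assumed, the horizon may be extremal, and the only asymptotic requirement is that the electric field die out. The electrodynamics must satisfy an explicit inequality. It holds for Einstein-Maxwell theory and its Born-Infeld image, for the direct coupling to a Maxwell field when $|\epsilon|\le l^2/5$, and for any model with a Maxwell limit when the Anti-de Sitter length $l$ is large enough. The family corrects and extends the rotating solution previously proposed in this theory. We also give a necessary and sufficient condition for its causal geodesic completeness, which the Maxwell field meets for every negative value of the gravitational parameter $\epsilon$.
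\end{abstract}

\maketitle

\section{Introduction}

The Ba\~nados-Teitelboim-Zanelli (BTZ) black hole \cite{BTZ} of $2+1$ dimensional General Relativity (GR) can carry angular momentum and electric charge, but combining the two takes some care. The line element obtained by adding both contributions does not solve the Maxwell equations \cite{Garcia}. The correct one was found by Cl\'ement and by Mart\'inez, Teitelboim and Zanelli \cite{Clement,MTZ}, by boosting the static solution along the angular direction. Further stationary solutions have been studied for Maxwell \cite{GarciaDiaz} and non-linear \cite{Canate} electrodynamics, with axial symmetry built into the ansatz.

Eddington-inspired Born-Infeld (EiBI) gravity \cite{BF} is a metric-affine extension of GR whose equations can be mapped into those of GR with a modified source \cite{Afonso,Delhom,Orazi}. Its static $2+1$ solutions with a Maxwell field were found by Bazeia {\it et al.} \cite{Bazeia}, and some are geodesically complete. Guerrero {\it et al.} \cite{Guerrero} showed that Einstein-Maxwell theory maps into EiBI gravity with a Born-Infeld-type electrodynamics. They used this to generate a rotating charged geometry, which turned out to be singular, and left the direct coupling to a Maxwell field open. Their seed, however, is the line element that fails the Maxwell equations. One must therefore ask which rotating black holes the theory has, and a generating method cannot tell whether all have been found.

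The usual tool for that question is Hawking's rigidity theorem \cite{Hawking}, by which a stationary rotating black hole is axially symmetric. This theorem and its extensions to extremal horizons \cite{HI} and to effective field theories \cite{HIR} assume analyticity, which the field equations do not provide in an ergoregion. For smooth non-extremal horizons the additional symmetry has been constructed locally \cite{FRW,AIK1,PR,Petersen}, and globally under further hypotheses \cite{Racz,IK,AIK2}. Several recent preprints address the global smooth problem in four-dimensional GR \cite{Radu,HLLZ,Alexakis}. We know of no such classification of rotating charged black holes in $2+1$ dimensions, even in Einstein-Maxwell theory.

The aim of this work is to provide it. We first write the mapping for a general electrodynamics (Sec.~\ref{sec:map}) and construct the rotating solutions (Sec.~\ref{sec:sol}). Our main result, proved in Sec.~\ref{sec:uni}, is that there are no others. The key observation is that the electric displacement defines a family of time-like surfaces whose extrinsic curvature obeys a homogeneous wave equation. Rotation forces this curvature to vanish near the horizon, and the wave equation then makes it vanish everywhere. In Sec.~\ref{sec:str} we determine which of the solutions are causally geodesically complete.

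\section{Mapping procedure for electromagnetic fields}\label{sec:map}

\subsection{EiBI gravity and its source}

In units with $8\pi G=1$ the action is
\be
S=\frac1\epsilon\int d^3x\left(\sqrt{-|g_{\mu\nu}+\epsilon R_{(\mu\nu)}(\Gamma)|}-\lambda\sqrt{-g}\right)+S_m\ .
\ee
We set $\lambda=(1-2\epsilon/l^2)^{1/2}>0$, so that the vacuum is Anti-de Sitter (AdS) space of radius $l$. The limit $\epsilon\to0$ at fixed $l$ is GR, and is included in all that follows. Up to a projective transformation, $\Gamma$ is the Levi-Civita connection of a metric $q_{\mu\nu}$, and the field equations are \cite{Bazeia,Guerrero}
\be\label{eq:EiBI}
q_{\mu\nu}=g_{\mu\nu}+\epsilon R_{\mu\nu}(q)\ ,\qquad
\sqrt{-q}\,q^{\mu\nu}=\sqrt{-g}\,(\lambda g^{\mu\nu}-\epsilon T^{\mu\nu})\ .
\ee

We describe the electromagnetic field by its displacement one-form $D$ and an energy function $W(X)$, where $X=g^{\mu\nu}D_\mu D_\nu$ and $W(0)=0$. With $\chi=2W'$, the Lagrangian is the Legendre transform $L=\chi X-W$, regarded as a function of $E^2\equiv-\frac12F_{\mu\nu}F^{\mu\nu}=\chi^2X$. Then
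\be\label{eq:NED}
F=\chi\star_gD\ ,\qquad dF=0\ ,\qquad dD=0\ ,\qquad T_{\mu\nu}=\chi D_\mu D_\nu-Wg_{\mu\nu}\ .
\ee
The field is electric where $X>0$, and the charge inside a circle is $Q=\frac1{2\pi}\oint D$.

\subsection{The Einstein frame}

The matrix $\mathcal S=\lambda\delta^\mu_\nu-\epsilon T^\mu{}_\nu$ has eigenvalues $(a,a,b)$, with
\be
a=\lambda+\epsilon W\ ,\qquad b=a-\epsilon\chi X\ .
\ee
The determinant of the second equation in (\ref{eq:EiBI}) gives $\sqrt{q/g}=\det\mathcal S=a^2b$. Inverting that equation we get
\be\label{eq:map}
q_{\mu\nu}=ab\,g_{\mu\nu}+\epsilon a\chi D_\mu D_\nu\ .
\ee
Hence $\tilde X\equiv q^{\mu\nu}D_\mu D_\nu=X/a^2$ and $\star_qD=b\star_gD$. Substituting (\ref{eq:map}) in $R_{\mu\nu}(q)=(q_{\mu\nu}-g_{\mu\nu})/\epsilon$, the full system becomes
\be\label{eq:EF}
G_{\mu\nu}(q)=\tilde\chi D_\mu D_\nu-\rho\,q_{\mu\nu}\ ,\qquad dD=0\ ,\qquad d(\tilde\chi\star_qD)=0\ ,
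\ee
where
\be\label{eq:rho}
\tilde\chi=\frac\chi b\ ,\qquad \rho=\frac{1-a^{-2}}{2\epsilon}=\frac1{a^2}\left(-\frac1{l^2}+\lambda W+\frac\epsilon2W^2\right) .
\ee
Since $d\tilde X/dX=b/a^3$, one has $\tilde\chi=2\,d\rho/d\tilde X$. Thus (\ref{eq:EF}) is GR coupled to an electrodynamics with energy function $\rho(\tilde X)$. We shall also need the pressure $p$ along $D$ and the squared speed $\sigma$ of perturbations in that direction,
\be\label{eq:sigma}
p=\tilde\chi\tilde X-\rho\ ,\qquad
\sigma=1+2\tilde X\frac{d\ln\tilde\chi}{d\tilde X}=1-\frac ab+\frac{a^2}{b^2}\left(1+\frac{2X\chi'}{\chi}\right) .
\ee

\subsection{The models considered}

Throughout, $X$ takes values in an open interval $I\ni0$ on which $W$ is smooth and $\chi$, $\chi+2X\chi'$, $a$, $b$ and $\sigma$ are positive. Such an interval exists whenever $W'(0)>0$. We call a model {\it non-trapping} if the increasing function $\rho$ has a zero $\tilde X_e$ there, and
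\be\label{eq:NT}
\sigma(\tilde X)\,(\tilde X_e-\tilde X)\quad\hbox{is non-increasing for }0\le\tilde X\le\tilde X_e\ .
\ee
The name is explained in Sec.~\ref{sec:prop}, the only place where this condition is used. Our two main examples are
\be\label{eq:models}
W_{\rm M}=\frac X2\ ,\qquad W_{\rm BI}=\frac\lambda\epsilon\left(\sqrt{1+\epsilon X}-1\right) .
\ee
The first is the Maxwell field. The second has $L=(\lambda-\sqrt{\lambda^2-\epsilon E^2})/\epsilon$, and is the model of \cite{Guerrero} up to a constant and the normalization of $F$. For it $ab=\lambda^2$ and $\tilde\chi=\sigma=1$. Appendix \ref{app:NT} shows that (\ref{eq:NT}) holds for $W_{\rm BI}$ without restriction, for $W_{\rm M}$ if $|\epsilon|\le l^2/5$, and for any given $W$ and $\epsilon$ if $l$ is large enough.

\section{BTZ-type solutions in EiBI gravity}\label{sec:sol}

\subsection{Field equations adapted to the displacement}

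Where $X>0$ we write locally $D=d\psi$. The surfaces of constant $\psi$, which we call {\it leaves}, are time-like. Carrying coordinates along their normals gives, without any symmetry assumption,
\be
ds_q^2=\gamma_{ij}dx^idx^j+N^2d\psi^2\ ,\qquad N=\tilde X^{-1/2}\ .
\ee
A dot denotes $\partial_\psi$. The operators $\nabla$ and $\Box$ and the Gaussian curvature $\mathcal R$ refer to $\gamma$, and $N_i=\nabla_iN$. The extrinsic curvature of the leaves is $K_{ij}=\dot\gamma_{ij}/2N$, with trace $\Theta$. We regard $\rho$, $p$ and $\sigma$ as functions of $N$, so that
\be\label{eq:thermo}
\frac{d(\rho N)}{dN}=-p\ ,\qquad \frac{d\ln(\tilde\chi/N)}{d\ln N}=-\sigma\ .
\ee
In three dimensions the Einstein tensor fixes the curvature. By (\ref{eq:EF}), the sectional curvature is $-p$ on the plane of a leaf and $\rho$ on the planes containing its normal. The Gauss, Codazzi and Riccati equations are therefore
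\begin{gather}
\mathcal R=-p+\det(K^i{}_j)\ ,\label{eq:G}\\
\nabla_iK_{jm}=\nabla_jK_{im}\ ,\label{eq:C}\\
\partial_\psi(K^i{}_j)+NK^i{}_mK^m{}_j+\nabla^i\nabla_jN+\rho N\delta^i_j=0\ .\label{eq:R}
\end{gather}
The last equation in (\ref{eq:EF}) reads $\partial_\psi(\sqrt{-\gamma}\,\tilde\chi/N)=0$, that is,
\be\label{eq:M}
U\equiv\dot N=N^2\Theta/\sigma\ .
\ee

\subsection{The rotating solutions}

Fix $Q\neq0$ and let $X=Q^2/r^2$. Then $\tilde X=Q^2/x^2$, with $x=ar$ and $dx/dr=b$. Consider
\be\label{eq:qsol}
ds_q^2=-Hd\tau^2+\frac{dx^2}H+x^2d\theta^2\ ,\qquad D=Q\,d\theta\ ,\qquad H=-2\int_{x_+}^x\rho\,x\,dx\ .
\ee
Here $K=0$ and $N=x/|Q|$, so (\ref{eq:C}) and (\ref{eq:M}) are trivial. Equation (\ref{eq:R}) is $H_x=-2\rho x$. Equation (\ref{eq:G}) is $H_{xx}=2p$, which follows from (\ref{eq:thermo}). We take $\rho(x_+)\le0$, so that $H>0$ for $x>x_+$. Inverting (\ref{eq:map}) yields
\be\label{eq:gsol}
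ds_g^2=-\frac H{ab}\,d\tau^2+\frac{b}{aH}\,dr^2+r^2d\theta^2\ ,\qquad
(\tau,\theta)\sim(\tau-2\pi\lambda\Omega l^2,\ \theta+2\pi)\ .
\ee
As in \cite{Clement,MTZ}, the rotation enters through the identification, which depends on a constant $\Omega$. For $|\Omega|l<1$ the coordinates defined by
\be\label{eq:boost}
\tau=\lambda(t-\Omega l^2\phi)\ ,\qquad\theta=\phi-\Omega t
\ee
have $\phi\sim\phi+2\pi$, and the conformal boundary is the usual cylinder $-dt^2+l^2d\phi^2$. The identified circle is null at infinity if $|\Omega|l=1$, and time-like if $|\Omega|l>1$. The three parameters are $Q$, $\Omega$ and the horizon radius $r_+$.

For the Maxwell field $a=\lambda+\epsilon Q^2/2r^2$ and $b=\lambda-\epsilon Q^2/2r^2$. Trading $r_+$ for a constant $M$,
\be
H=\frac{r^2}{l^2}-M-\frac{Q^2}{2\lambda}\ln\left(r^2+\frac{\epsilon Q^2}{2\lambda}\right)-\frac{\epsilon Q^4}{8r^2}\ .
\ee
At $\Omega=0$ this is the solution of \cite{Bazeia}. For $W_{\rm BI}$, in terms of $R=x/\lambda$, we obtain
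\be\label{eq:BIsol}
ds_g^2=-H(dt-\Omega l^2d\phi)^2+\frac{dR^2}H+(R^2-\epsilon Q^2)(d\phi-\Omega dt)^2\ ,\qquad H=\frac{R^2}{l^2}-M-Q^2\ln R\ .
\ee

Up to constant rescalings, (\ref{eq:BIsol}) agrees with the line element of \cite{Guerrero} in the static case, and it replaces that line element in the rotating case. Indeed, the seed used there has angular part $x^2(d\phi-J\,dt/2x^2)^2$ and $F\propto dx\wedge dt/x$. Then $D$ is a constant multiple of $d\phi-J\,dt/2x^2$, which is not closed if $J\ne0$. That geometry is a valid solution for an anisotropic fluid, but not for a source-free electromagnetic field.

\section{Uniqueness of the rotating solutions}\label{sec:uni}

\subsection{Statement of the result}

In this section causal notions refer to $q$, whose geodesics are those of the affine connection. Consider a $C^\infty$ solution on an oriented and time-oriented manifold $\mathcal M=\mathbb R\times\Sigma$, where $\Sigma$ is a connected surface with boundary. We call it a {\it rotating charged black hole exterior} if the following holds.
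\begin{enumerate}
\item[(a)] The fields $g$ and $D$ are invariant under the generator $k$ of the $\mathbb R$ factor.
\item[(b)] $\partial\mathcal M$ is null. One of its components, $\Hor\simeq\mathbb R\times S^1$, bounds $\mathcal M$ to the future, has future-complete generators and carries a charge $Q\ne0$. It rotates, in the sense that $k$ is nowhere normal to it.
\item[(c)] $\Hor$ is outermost: no space-like circle obtained by pushing a section of $\Hor$ into the interior of $\mathcal M$ has everywhere non-positive outgoing null expansion.
\item[(d)] The electric field dies out: for each $X_0>0$ the set $\{X\ge X_0\}$ is compact in $\Sigma$.
\end{enumerate}
By (\ref{eq:map}), a hypersurface that is null for $g$, with normal $\ell$ and no flux $T_{\mu\nu}\ell^\mu\ell^\nu$ across it, is also null for $q$. Nothing is assumed about the topology of $\Sigma$, the number of horizons, the fall-off of the metric, or the sign of $X$.

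\medskip
\noindent{\bf Theorem.} {\it In a non-trapping model, every rotating charged black hole exterior is the region $r>r_+$ of a solution (\ref{eq:gsol}), with $D=Q\,d\theta$, together with its future horizon. In particular it is axially symmetric, and its boundary is a single Killing horizon of both $g$ and $q$.}
\medskip

The solutions with $0<|\Omega|l<1$ and $k=\partial_t$ satisfy the hypotheses. For (c), note that $dq_{\phi\phi}/dx=2x(1+\lambda^2\Omega^2l^4\rho)>0$. The outgoing null surfaces of the $\phi$-circles thus foliate the exterior with positive expansion, and any circle around the hole touches one of them from inside.

The proof consists in showing that $K=0$. The strategy of characterizing a solution by a tensor that obeys a wave equation, and of using stationarity to continue its vanishing, is due to Ionescu and Klainerman \cite{IK}. Near the horizon we pass to a quotient with closed generators \cite{FRW}, argue order by order \cite{MI}, and then use a singular energy estimate, as is done for non-degenerate Cauchy horizons \cite{PR,Petersen}.

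\subsection{A wave equation for the extrinsic curvature}

By (\ref{eq:C}), the connection of $\gamma$ varies as
$\gamma_{mn}\dot\Gamma^n_{ij}=N\nabla_mK_{ij}+N_iK_{jm}+N_jK_{im}-N_mK_{ij}$.
Differentiating (\ref{eq:R}) with respect to $\psi$ and using (\ref{eq:thermo}) then gives
\begin{multline}\label{eq:dR}
\partial_\psi^2(K^i{}_j)+\partial_\psi(NK^i{}_mK^m{}_j)+\nabla^i\nabla_jU-pU\delta^i_j\\
=2NK^{im}\nabla_m\nabla_jN+N^m\left(N\nabla_mK^i{}_j+N^iK_{jm}+N_jK^i{}_m-N_mK^i{}_j\right) .
\end{multline}
Commuting derivatives in (\ref{eq:C}) gives Simons' identity \cite{Simons},
$\nabla_i\nabla_j\Theta=\Box K_{ij}-\mathcal R(2K_{ij}-\Theta\gamma_{ij})$.
Since $U=N^2\Theta/\sigma$, Eq.~(\ref{eq:dR}) takes the form
\be\label{eq:wave}
\Box K+\frac\sigma{N^2}\,\partial_\psi^2K=\mathcal A\cdot\nabla K+\mathcal B\cdot K\ .
\ee
The tensors $\mathcal A$ and $\mathcal B$ are polynomial in $\nabla N$, $\nabla\nabla N$, $K$ and $\dot K$, with coefficients that are smooth functions of $N$. On a given solution, (\ref{eq:wave}) is a linear homogeneous system for $K$.

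We also need the exact trace of (\ref{eq:dR}). Eliminating $\nabla\nabla N$ with (\ref{eq:R}), it reads
\begin{multline}\label{eq:trace}
\Box U-2pU=-\ddot\Theta+NN^i\nabla_i\Theta-(N^iN_i+2\rho N^2)\Theta+2K_{ij}N^iN^j\\
-U\tr K^2-2N\partial_\psi\tr K^2-2N^2\tr K^3\ .
\end{multline}

\subsection{Geometry of the horizon}\label{sec:hor}

Let $\ell$ be a future-directed, $k$-invariant null normal of $\Hor$, with inaffinity $\kappa$. By (b) it projects to a nowhere vanishing field $\partial_v$ on the circle $\Hor/\mathbb R$, where $v$ is periodic. In this section and in Appendix \ref{app:ext} a prime denotes $d/dv$. Future completeness means $\oint\kappa\,dv\ge0$. Under $\ell\to\beta\ell$ one has $\kappa\to\beta'+\kappa\beta$. This equals $1$ for some positive periodic $\beta$ if $\oint\kappa\,dv>0$, and $0$ for some such $\beta$ if $\oint\kappa\,dv=0$. So we take $\kappa\ge0$ constant.

The norm $|k|$ is positive on $\Hor$, and the expansion of $\ell$ is $|k|'/|k|$. The Raychaudhuri equation is
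\be
|k|''-\kappa|k|'=-\tilde\chi\,D(\ell)^2\,|k|\ .
\ee
Integrating over a period gives $D(\ell)=0$, and then periodicity makes $|k|$ constant. The number $c=D(k)$ is constant on $\mathcal M$, since $dc=\mathcal L_kD=0$. It is not zero, for otherwise $D$ would pull back to zero on $\Hor$ and $Q$ would vanish. As $D(\ell)=0$, the vector $D^\mu$ is tangent to $\Hor$, and its squared norm is $\tilde X=c^2/|k|^2$. Thus $X>0$ near $\Hor$, and $N$ takes a constant value $N_+$ on it. Because $\partial_\psi$ is tangent to $\Hor$, (\ref{eq:M}) gives $\Theta=0$ there. Because the generators are geodesics contained in the leaves, $K(\ell,\ell)=0$ as well.

Since $c\neq0$, the leaves are transverse to $k$. The projection to $\Sigma$ is then a local diffeomorphism on each leaf, and $\gamma$, $N$ and $K$ descend to the part of $\Sigma$ where $X>0$. So does the vector $\zeta$, tangent to the leaves, defined by $k=c(\partial_\psi+\zeta)$. On invariant tensors
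\be\label{eq:zeta}
\partial_\psi=-\mathcal L_\zeta\ ,\qquad\hbox{and in particular}\qquad\mathcal L_\zeta\gamma=-2NK\ .
\ee

From now on we work on $\Sigma$, where the horizon is a closed null geodesic of $\gamma$ to which $\zeta$ is tangent. In Gaussian null coordinates on a collar $y\ge0$,
\be
\gamma=-h\,dv^2+2\,dv\,dy\ ,\qquad h=2\kappa y+O(y^2)\ ,\qquad\mathcal R=-\tfrac12h_{yy}\ .
\ee
We extend $\ell$ as $\partial_v+\frac12h\partial_y$. The null frame $(\ell,\partial_y)$ is parallel along $\partial_y$, while $\nabla_\ell\ell=\frac12h_y\ell$ and $\nabla_\ell\partial_y=-\frac12h_y\partial_y$. Hence $\Box U=2\partial_y(\ell U)$. With $K_+=K(\ell,\ell)$ and $K_-=K_{yy}$, Eq.~(\ref{eq:C}) becomes
\be\label{eq:Cnull}
\partial_yK_+=\tfrac12\ell\Theta\ ,\qquad \ell K_-+h_yK_-=\tfrac12\partial_y\Theta\ .
\ee
Moreover,
\be\label{eq:alg}
\begin{gathered}
\tr K^2=\tfrac12\Theta^2+2K_+K_-\ ,\qquad \tr K^3=\tfrac12\Theta\,(3\tr K^2-\Theta^2)\ ,\\
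K_{ij}N^iN^j=(\partial_yN)^2K_++(\partial_yN)(\ell N)\Theta+(\ell N)^2K_-\ .
\end{gathered}
\ee

Write $N=N_++N_1y+O(y^2)$, and let $\rho_+$ and $p_+$ be the horizon values of $\rho$ and $p$. The trace of (\ref{eq:R}) at $y=0$ is $N_1'+\kappa N_1=-\rho_+N_+$. By periodicity,
\be\label{eq:N1}
N_1\hbox{ is constant}\ ,\qquad\kappa N_1=-\rho_+N_+\ .
\ee
Equation (\ref{eq:G}) gives $h=2\kappa y+p_+y^2+O(y^3)$. If $\kappa=0$ then $\rho_+=0$, and so $p_+>0$.

Finally, (\ref{eq:Cnull}) gives $K_+=O(y^2)$, so that $K_{vy}=O(y)$ and $K_{vv}=O(y^2)$. The components of (\ref{eq:zeta}) are
\be\label{eq:Lie}
\begin{gathered}
\partial_y\zeta^v=-NK_{yy}\ ,\qquad \partial_v\zeta^v+\partial_y\zeta^y-h\,\partial_y\zeta^v=-2NK_{vy}\ ,\\
2\partial_v\zeta^y-2h\,\partial_v\zeta^v-\zeta(h)=-2NK_{vv}\ .
\end{gathered}
\ee
Let $\zeta=f(v)\partial_v$ at $y=0$. The second equation gives $\zeta^y=-f'y+O(y^2)$, and the third, at order $y$, gives $f''+\kappa f'=0$. Thus $f$ is constant and $\zeta^y=O(y^2)$.

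\subsection{Vanishing of the extrinsic curvature near the horizon}\label{sec:collar}

We first show by induction that, for all $n\ge1$,
\be\label{eq:ind}
\Theta=O(y^n)\ ,\qquad K_+=O(y^n)\ ,\qquad K_-=O(y^{n-1})\ .
\ee
The case $n=1$ has been proved. Assume (\ref{eq:ind}), and write $U=U_n(v)y^n+\dots$, $\Theta=\Theta_n(v)y^n+\dots$ and $K_-=C(v)y^{n-1}+\dots$. By (\ref{eq:M}), $\Theta_n$ is a positive constant times $U_n$. The vectors $\zeta$ and $\nabla N$ are tangent to $y=0$, so derivatives along them do not lower the order in $y$. Since also $\ell N=O(y)$, Eq.~(\ref{eq:alg}) shows that the right-hand side of (\ref{eq:trace}) is $O(y^n)$. At order $y^{n-1}$, Eq.~(\ref{eq:trace}) and the second equation in (\ref{eq:Cnull}) give
\be\label{eq:ode}
U_n'+n\kappa U_n=0\ ,\qquad C'+(n+1)\kappa C=\tfrac n2\Theta_n\ .
\ee
If $\kappa>0$, the only periodic solution is $U_n=C=0$. If $\kappa=0$, the same conclusion follows from the next two orders, as shown in Appendix \ref{app:ext}. The first equation in (\ref{eq:Cnull}) then gives $K_+=O(y^{n+2})$, which closes the induction.

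Thus $K$ is {\it flat}, meaning that it vanishes with all its derivatives at $y=0$. We now integrate in $y$ the $yy$ component of (\ref{eq:R}), Eq.~(\ref{eq:G}) and the first two equations in (\ref{eq:Lie}). Up to flat terms, the result is
\be\label{eq:normal}
N=N_++N_1y\ ,\qquad h=h_0(y)\ ,\qquad\zeta=f\partial_v\ ,
\ee
where $h_0$ solves $\partial_y^2h_0=2p(N_++N_1y)$ with $h_0=0$ and $\partial_yh_0=2\kappa$ at $y=0$. On a collar where $K=0$, these relations are exact.

A flat solution of a wave equation need not vanish near a degenerate horizon \cite{Petersen}, so we must use the structure of (\ref{eq:wave}). For small $y>0$ introduce $z=\ln y$ and the periodic coordinate $w=v-\int dy/h_0$. Let $u$ be the components of $K$ in the frame
\be
e_0=h_0^{-1/2}\partial_w\ ,\qquad e_1=\omega\,\partial_z\ ,\qquad\omega=h_0^{1/2}/y\ ,
\ee
which is orthonormal up to flat terms. Since $h_0$ behaves as $2\kappa y$ or as $p_+y^2$, these changes cost only powers of $1/y$ and preserve flatness. For the same reason $\omega$ is bounded below and $\partial_z\omega=O(\omega)$. Up to flat terms, the only connection coefficient of the frame is $\partial_yh_0^{1/2}=O(\omega)$, and it does not depend on $w$. The frame components of $\mathcal A$ and $\mathcal B$ are bounded because, again up to flat terms, $\nabla N=N_1h_0^{1/2}e_1$ and $\nabla\nabla N=-\rho N\gamma$.

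Dividing (\ref{eq:wave}) by the coefficient of $u_{zz}$, which is $\omega^2$ plus a flat term, we obtain
\be\label{eq:fuchs}
u_{zz}+2\eta\,u_{zw}-\nu^2u_{ww}=O\big(|u_z|+\nu|u_w|+|u|\big)\ ,\qquad
\nu^2=\frac{y^2}{h_0^2}\left(1-\frac{\sigma f^2h_0}{N^2}\right)+\hbox{flat}\ .
\ee
Here $\eta$ and $\nu_w$ are flat, $\nu$ is bounded below, and $\nu_z=O(\nu)$. Define
\be
\mathcal E(z)=\oint\left(|u_z|^2+\nu^2|u_w|^2+|u|^2\right)dw\ .
\ee
Using (\ref{eq:fuchs}) and integrating by parts in $w$,
\be
\frac{d\mathcal E}{dz}=\oint\left(2\eta_w|u_z|^2-4\nu\nu_w\,u_z\cdot u_w+2\nu\nu_z|u_w|^2\right)dw+O(\mathcal E)\le C_0\,\mathcal E
\ee
for a constant $C_0$. So $y^{-C_0}\mathcal E$ is non-increasing in $y$. By flatness it tends to zero as $y\to0$. Therefore $K=0$ on a collar, and (\ref{eq:normal}) is exact there.

Since $k(\psi)=c\ne0$, the functions $(\psi,v,y)$ are global coordinates on the universal cover of the corresponding region of $\mathcal M$. By (\ref{eq:zeta}), $y$ and $\bar v=v+f\psi$ are constant along the normals to the leaves. Hence
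\be\label{eq:collar}
ds_q^2=-h_0\,d\bar v^2+2\,d\bar v\,dy+(N_++N_1y)^2d\psi^2\ ,\qquad(\bar v,\psi)\sim(\bar v+P,\ \psi+2\pi Q)\ ,
\ee
for some constant $P$.

The closed Killing orbits of (\ref{eq:collar}) have squared length $4\pi^2Q^2N^2-P^2h_0$. For small $y>0$ both $h_0$ and $\partial_yh_0$ are positive, and the outgoing null normal of these circles points to larger $y$. If $N_1\le0$ their length would not increase along it, against (c). We conclude that $N_1>0$, and (\ref{eq:N1}) gives $\rho_+\le0$. By (\ref{eq:thermo}) and (\ref{eq:N1}), $N_1\partial_yh_0=-2\rho N$. The substitutions
\be\label{eq:subst}
x=|Q|N\ ,\qquad H=Q^2N_1^2h_0\ ,\qquad d\tau=\frac{d\bar v-dy/h_0}{|Q|N_1}\ ,\qquad\theta=\frac\psi Q
\ee
then turn (\ref{eq:collar}) into (\ref{eq:qsol}), with $\Omega$ fixed by $P$. This proves the theorem near $\Hor$, without use of (d) or (\ref{eq:NT}).

\subsection{Continuation to the whole exterior}\label{sec:prop}

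Suppose that the collar extends to an annulus $[0,y_0)\times S^1$, open in $\Sigma$, on which $K=0$ and (\ref{eq:normal}) holds. We show that it extends further.

By (d), the closure of the annulus is a compact subset of $\{X>0\}$. As $y\to y_0$ one has $N^iN_i\to N_1^2h_0(y_0)>0$, so the null directions of $\gamma$ stay transverse to the level sets of $N$. The field $\partial_y$ therefore extends smoothly, as the null field with $dN(\partial_y)=N_1$. Its flow ends on an embedded circle $\mathcal C$, on which $N=N_++N_1y_0$. If $\mathcal C$ met $\partial\Sigma$ it would be tangent to it. This is impossible, because $\mathbb R\times\mathcal C$ is time-like and $\partial\mathcal M$ is null. So the flow extends the coordinates $(v,y)$ a little beyond $\mathcal C$.

We now use H\"ormander's unique continuation theorem (Ref.~\cite{Hormander}, Theorems 28.2.3 and 28.3.4) in the following form. Let $\hat{\mathcal P}$ be a second-order operator with smooth real principal symbol $\mathcal P$. Suppose that, at a point of $\{y=y_0\}$, one has $\mathcal P(dy)\ne0$, and that $\{\mathcal P,\{\mathcal P,y\}\}<0$ for all real covectors $\xi\neq0$ with $\mathcal P=\{\mathcal P,y\}=0$. If $u$ is smooth, vanishes for $y<y_0$ and obeys $|\hat{\mathcal P}u|\le{\rm const}\,(|u|+|\partial u|)$, then $u$ vanishes near that point. The underlying Carleman estimate can be summed over components, so $u$ may be vector valued.

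By (\ref{eq:zeta}), Eq.~(\ref{eq:wave}) is a system of this type on $\Sigma$. For $y\le y_0$ its symbol is
\be
\mathcal P=h_0\xi_y^2+2\xi_y\xi_v+\frac{\sigma f^2}{N^2}\,\xi_v^2\ .
\ee
Thus $\mathcal P(dy)=h_0>0$ and $\{\mathcal P,y\}=2(h_0\xi_y+\xi_v)$. The conditions $\mathcal P=\{\mathcal P,y\}=0$ have a solution $\xi\ne0$ only if $f^2\sigma h_0=N^2$. In that case $f\xi_v\ne0$, and
\be
\{\mathcal P,\{\mathcal P,y\}\}=-2h_0\,\partial_y\mathcal P=-2f^2\xi_v^2\,\frac{d}{dy}\left(\frac{\sigma h_0}{N^2}\right) .
\ee
By (\ref{eq:subst}), it suffices that $\sigma H/x^2$ have positive derivative. Physically, this says that photons have no circular orbits.

Let $x_e=|Q|\tilde X_e^{-1/2}$, which obeys $x_e\le x_+$ because $\rho_+\le0$, and write
\be
\frac{\sigma H}{x^2}=\sigma\left(1-\frac{\tilde X}{\tilde X_e}\right)\cdot\frac{H}{x^2-x_e^2}\ .
\ee
For $x>x_+$ both factors are positive, and the first is non-decreasing in $x$ by (\ref{eq:NT}). Moreover $dH/d(x^2)=-\rho$ increases strictly with $x$, so that $H<-\rho\,(x^2-x_e^2)$. The second factor therefore has positive derivative, as required.

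Hence $K=0$ in a neighborhood of $\mathcal C$. There (\ref{eq:R}) makes $N$, and so $y$, an affine parameter along the null curves of constant $v$. The coordinates remain Gaussian null and (\ref{eq:normal}) continues to hold. We conclude that the annulus extends to all $y\ge0$.

It remains to see that it fills $\Sigma$. For large $N$ one has $\rho=\rho_0+\tilde\chi_0/2N^2+O(N^{-4})$, where $\rho_0$ and $\tilde\chi_0>0$ are the values at $X=0$. Integrating $N_1\partial_yh_0=-2\rho N$ gives
\be
\frac{q(k,k)}{c^2}=N^2-f^2h_0=\left(1+\frac{f^2\rho_0}{N_1^2}\right)N^2+\frac{f^2\tilde\chi_0}{N_1^2}\ln N+O(1)\ .
\ee
The two coefficients cannot both vanish, so $|q(k,k)|\to\infty$. No sequence with $y\to\infty$ can then converge in $\Sigma$. The annulus is open and closed, hence equal to $\Sigma$, and (\ref{eq:collar}) holds on all of $\mathcal M$. Together with (\ref{eq:subst}) and (\ref{eq:map}), this completes the proof of the theorem.

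\section{Structure of the solutions}\label{sec:str}

\subsection{Ergoregion and horizons}

Let $A=H/ab$ and $0<|\Omega|l<1$. The component $g_{tt}=\Omega^2r^2-\lambda^2A$ is positive at $r_+$ and negative at large $r$, so there is always an ergoregion. The horizon is generated by $\partial_t+\Omega\partial_\phi=\lambda(1-\Omega^2l^2)\partial_\tau$. Its surface gravity is $-\lambda(1-\Omega^2l^2)\rho_+x_+$ in both metrics. The theorem thus implies that every rotating charged black hole obeys $x_+\ge x_e$, with equality exactly in the extremal case.

\subsection{Geodesic completeness and regularity}

The solution (\ref{eq:gsol}) is defined for $r>r_*\equiv|Q|/\sqrt{\sup I}$. In terms of $s=\int dr/a$,
\be
ds_g^2=-A\,d\tau^2+\frac{ds^2}A+r^2d\theta^2\ .
\ee
We continue it through all its horizons by the standard gluing of Eddington-Finkelstein and Kruskal charts \cite{Walker}. The identification shifts $\theta$, so it acts freely and properly on this extension and does not affect completeness. We claim that {\it all time-like and null geodesics of $g$ are complete if and only if}
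\be\label{eq:crit}
\int_{r_*}^{r_+}\frac{dr}{\lambda+\epsilon W(Q^2/r^2)}=\infty\ .
\ee
The condition is necessary because $s$ is an affine parameter on the null geodesics of constant $\theta$.

Assume now (\ref{eq:crit}). Then $\epsilon<0$ and $a\to0$ as $r\to r_*$, so $W$ stays bounded. Since $W$ is an increasing convex function of $\sqrt X$, it follows that $r_*>0$. Also $x=ar\to0$, and $H_x=(r^2/x-x)/\epsilon$ gives $H\to+\infty$. Hence $A$ is positive near both ends of the line $-\infty<s<\infty$, and is bounded below. Because $\rho$ is strictly monotonic, $A$ has two simple zeros or one double zero.

Let a dot now denote the affine derivative, and let $e=A\dot\tau$ and $j=r^2\dot\theta$ be the conserved momenta. With $\delta=1$ for time-like and $\delta=0$ for null geodesics,
\be
\dot s^2=e^2-V\ ,\qquad\ddot s=-\frac12\frac{dV}{ds}\ ,\qquad V=A\left(\delta+\frac{j^2}{r^2}\right) .
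\ee
The function $V$ is bounded below. So $s$, $\dot s$ and $\theta$ have finite limits at any finite endpoint of the affine parameter. There are three cases.
\begin{itemize}
\item If $A\neq0$ at the limit, $\dot\tau$ is bounded and the geodesic continues.
\item If $A=0$ and $e\ne0$, then $(e\pm\dot s)/A=(\delta+j^2/r^2)/(e\mp\dot s)$ is bounded for one choice of sign. The geodesic crosses the horizon in the chart with coordinate $\tau\pm\int ds/A$.
\item If $A=0$ and $e=0$, the geodesic either is a horizon generator, which is complete, or has constant $\tau$ and runs through a bifurcation point in a Kruskal chart.
\end{itemize}
This proves the claim.

The criterion does not depend on the mass, the rotation or the size of the charge. It fails for all $\epsilon\ge0$. It also fails for $W_{\rm BI}$ with $\epsilon<0$, where $a=\lambda(1-r_*^2/r^2)^{1/2}$. The singular behavior reported in \cite{Guerrero} thus persists in the corrected solution (\ref{eq:BIsol}).

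On the other hand, let $\epsilon<0$ and suppose that $\chi$ and $\chi+2X\chi'$ are positive for all $X\ge0$. Then $b$ and $\sigma$ remain positive until $a$ reaches a simple zero, and (\ref{eq:crit}) holds. In particular, all the rotating Maxwell black holes with $\epsilon<0$ are causally complete, as was found in \cite{Bazeia} for the static ones. They are not regular in every sense. The locus $r=r_*$ lies at finite space-like distance, and for $\Omega\ne0$ the component $g_{\phi\phi}=r^2-\lambda^2\Omega^2l^4A$ is negative near it, so there are closed time-like curves inside the inner horizon.

\section{Conclusion}

We have shown that, for non-trapping electrodynamics, the rotating charged black holes of $2+1$ EiBI gravity are exhausted by the family (\ref{eq:gsol}). Axial symmetry, the absence of further horizons and the AdS asymptotics are consequences of the field equations, in the extremal case as well. At $\epsilon=0$ this gives the uniqueness of the solution of \cite{Clement,MTZ}, up to the choice of identification, among smooth rotating Einstein-Maxwell black holes. Since the proof uses only (\ref{eq:EF}), it applies to any Ricci-based gravity whose Einstein-frame electrodynamics has $\tilde\chi>0$ and $\sigma>0$ and obeys (\ref{eq:NT}). Whether these black holes are causally complete is decided by the integral (\ref{eq:crit}).

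Two cases lie outside the theorem. If $k$ is normal to the horizon then $D(k)=0$, and the reduction of Sec.~\ref{sec:hor} is not available. If (\ref{eq:NT}) fails, our argument still identifies the solution from the horizon up to the first circular photon orbit, but we have not proved uniqueness beyond it.

\appendix

\section{The induction step for extremal horizons}\label{app:ext}

Let $\kappa=0$. From Sec.~\ref{sec:hor} we have $h=p_+y^2+O(y^3)$ with $p_+>0$, as well as $\rho=O(y)$, $\ell N=O(y^2)$ and $\zeta^y=O(y^2)$.

By (\ref{eq:ode}), $\Theta_n$ is a constant equal to $2C'/n$. Periodicity forces $\Theta_n=U_n=0$ and makes $C$ constant. Then $\Theta=O(y^{n+1})$, and (\ref{eq:Cnull}) gives $K_+=O(y^{n+2})$. By (\ref{eq:alg}), the last four terms of (\ref{eq:trace}) are $O(y^{n+2})$.

At order $y^n$, Eq.~(\ref{eq:trace}) now gives $U_{n+1}'=0$, so the leading coefficient of $\Theta$ is constant. It follows that $\zeta(\Theta)$ and $\ell\Theta$ are $O(y^{n+2})$. Hence the whole right-hand side of (\ref{eq:trace}) is $O(y^{n+2})$, and at order $y^{n+1}$
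\be
2(n+2)U_{n+2}'+n(n+3)\,p_+U_{n+1}=0\ .
\ee
Averaging over $v$ gives $U_{n+1}=0$.

Finally, write $K_-=Cy^{n-1}+C_1(v)y^n+\dots$. At order $y^n$ the second equation in (\ref{eq:Cnull}) is
\be
C_1'+\tfrac12(n+3)\,p_+C=0\ .
\ee
Averaging over $v$ gives $C=0$, as required in Sec.~\ref{sec:collar}.

\section{Verification of the non-trapping condition}\label{app:NT}

For $W_{\rm BI}$, and so for Einstein-Maxwell theory, $\sigma=1$ and $\rho=\tilde X/2-(\lambda l)^{-2}$. The zero of $\rho$ lies at $1+\epsilon X=\lambda^{-2}$, within the domain of the model, and (\ref{eq:NT}) is immediate.

For $W_{\rm M}$ with $\epsilon\neq0$ let $\alpha=a/b$. Using $a+b=2\lambda$ one finds
\be
\sigma=\alpha^2-\alpha+1\ ,\qquad\epsilon\tilde X=\frac{1-\alpha^{-2}}{2\lambda}\ .
\ee
The zero of $\rho$ is at $a=1$, that is, at $\alpha_e=1/(2\lambda-1)$. For either sign of $\epsilon$, the derivative of $\sigma(\tilde X_e-\tilde X)$ with respect to $\tilde X$ has the sign of
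\be
\frac d{d\alpha}\left[(\alpha^2-\alpha+1)(\alpha^{-2}-\alpha_e^{-2})\right]=\frac{\alpha-2}{\alpha^3}-\frac{2\alpha-1}{\alpha_e^2}\ .
\ee
This is negative for $\frac12\le\alpha\le2$. Since $\alpha$ lies between $1$ and $\alpha_e$, it suffices that $\frac34\le\lambda\le\frac32$, which holds when $|\epsilon|\le l^2/5$.

Lastly, fix $\epsilon$ and any $W$ with $W'(0)>0$, and let $l\to\infty$. Then $\lambda\to1$, and (\ref{eq:rho}) gives $\tilde X_e=O(l^{-2})$. On $[0,\tilde X_e]$ one has $\sigma\to1$ with $d\sigma/d\tilde X$ bounded. The derivative of $\sigma(\tilde X_e-\tilde X)$ therefore tends uniformly to $-1$.

\end{document}
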